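# Absence of localization in incommensurate polychiral carbon nanotubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-wall nanotube with incommensurate layers is quasi-periodic, and its electronic states could in principle be localized, critical or extended. We prove a sufficient condition for a purely absolutely continuous spectrum in the π-electron tight-binding model with analytic interlayer hopping. The condition consists of two explicit inequalities. At weak coupling it is met by every incommensurate pair of layers, in every relative position and at all energies, apart from the flat bands of even zig-zag tubes. There are then no localized or critical states, and wave packets spread ballistically. For (8,0)@(10,10) with Gaussian hopping, the condition is verified within 0.2 eV of the band center at the usual coupling strength of 0.36 eV. We also bound the effect of the inner layer on STM images and spectra, without any energy broadening.

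## I. Introduction

The layers of a multiwall nanotube usually have no common period. Lambin, Meunier and Rubio [1] examined several two-wall tubes of this kind by the recursion method. They saw no localized states in the gap of a semiconducting layer coupled to a metallic one, and their STM images resembled those of the outer layer alone. Their densities of states were broadened by 0.023 eV, however, and a broadened density of states cannot distinguish a continuum from a dense set of localized levels.

Later calculations gave a mixed picture. Uryu [2] found negligible scattering in the bulk. Others found sub-ballistic spreading [3] and critical level statistics [4]. Wang, Grifoni and Roche [5] observed ballistic motion near the Fermi level, but spectrum-averaged diffusion exponents of 0.82–0.88, which they associated with a singular continuous spectrum. Koshino, Moon and Son [6] predicted flat moiré bands for special chiralities. These studies rely on finite systems, periodic approximants or truncated continuum models.

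Rigorous results mostly concern a single lattice in a quasi-periodic potential. Weak analytic potentials give an absolutely continuous spectrum [7,8], and this has been extended to certain operators with longer-range hopping [9]. In the opposite regime, localization and regularity of the integrated density of states are now known for every Diophantine frequency [10,11]. For bilayers, Becker, Ge and Wittsten [12] proved that a one-dimensional moiré model has some absolutely continuous spectrum, and Essner, Williams and Watson [13] established the ergodic properties of coupled chains. To our knowledge, the spectral type of an incommensurate nanotube has not been determined at any nonzero coupling.

The present paper determines it under an explicit condition on the coupling. Section II defines the model and section III states the result. Section IV treats a semiconductor-metal tube at full coupling, and section V deals with the STM. The proof of the theorem occupies the two appendices.

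## II. Methodology

Layer $j=1,2$ has radius $R_j$, axial period $T_j$ and $2M_j$ atoms per period. We write $g_j=2\pi/T_j$ and $a=0.246$ nm. The relative rotation and sliding of the layers are arbitrary.

We assume that $T_1/T_2$ is irrational, as it is for seven of the nine tubes tabulated in Ref. [1]. Since $T_j^2/a^2$ is rational [14], the ratio is then a quadratic irrational. Its continued fraction is eventually periodic, so successive denominators have bounded ratios. No further arithmetic assumption is needed.

The Hamiltonian is $H=H_1+H_2+V$. Each $H_j$ has first-neighbor hopping $-\gamma_0$, with $\gamma_0=2.75$ eV. Atoms of different layers, separated by an angle $\theta$ and an axial distance $z$, are coupled by a real hopping $t(\theta,z)$ proportional to a parameter $W$. We require $t$ to be analytic in $z$ for $|\mathrm{Im}\,z|\le h_0$, with

$$|t|+|\partial_\theta^2t|\le C|W|e^{-\kappa_0|\mathrm{Re}\,z|}. \tag{1}$$

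Here and below, $C$ and $c$ denote positive constants that may change from line to line.

The usual law $W\cos\theta\,e^{-(d-\delta)/L}$, where $d$ is the interatomic distance, satisfies (1) with $\kappa_0=1/L$ and any $h_0<R_2-R_1$. The sharp cutoff applied in Ref. [1] is not allowed. The prefactor may depend on the two sublattices, in which case $|\tilde t|$ below means the largest of the four values.

Let $q=(l,k)$ combine an integer angular momentum with an axial wave vector, and let $\mathcal R_j$ be the reciprocal lattice of layer $j$ in these coordinates. With $A_0=\sqrt3a^2/2$, define

$$\tilde t(q)=\frac{\sqrt{R_1R_2}}{A_0}\int_0^{2\pi}\!d\theta\int dz\;t(\theta,z)\,e^{-i(l\theta+kz)} .$$

For $|\mathrm{Im}\,k|\le\kappa<\kappa_0$, Eq. (1) gives $|\tilde t|\le C|W|(1+l^2)^{-1}e^{-h_0|\mathrm{Re}\,k|}$.

The axial Bloch matrix $H_j(k)$ splits into $M_j$ blocks

$$\epsilon_j(q)=-\gamma_0\begin{pmatrix}0&f_j(q)\\ f_j(-q)&0\end{pmatrix},\qquad f_j(q)=\sum_{\text{3 bonds}}e^{i(l\Delta\theta+k\Delta z)} .$$

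A vector $\chi$ is called *local* if it lies on one layer and $|\chi_i|\le e^{-|z_i-z_0|/\lambda}$, with $\lambda$ fixed and $z_0$ arbitrary. Its spectral measure is denoted $\nu_\chi$. For a single atom this is the local density of states. Its broadened version is $K_\eta*\nu_\chi$, where $K_\eta(E)=\eta/[\pi(E^2+\eta^2)]$.

## III. Condition for extended states

Fix a real energy $E_0$ and two numbers $0<\kappa<\kappa_0$ and $0<h<h_0$. Suppose that

$$\rho_j(q)=\|(\epsilon_j(q)-E_0)^{-1}\|$$

is finite on the lines $|\mathrm{Im}\,k|=\kappa$. Let $Z_j$ be the number of zeros per period of $\det(H_j(k)-E_0)$ between these lines, counted with multiplicity, and put $Z=Z_1+Z_2$. Define

$$A(q)=2|\tilde t(q)|\,e^{h|\mathrm{Re}\,k|}\sqrt{\rho_1(q)\rho_2(q)},\qquad S_j=\sup_{l,\;|\mathrm{Im}\,k|=\kappa}\;\sum_{G\in\mathcal R_j}A(q+G).$$

**Theorem.** *Suppose that*

$$S_1S_2<1\qquad\text{and}\qquad\kappa Z\,T_1T_2<2\pi h. \tag{2}$$

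*Then the spectrum of $H$ is purely absolutely continuous in an open interval $J$ containing $E_0$, for every relative position of the layers. For every local $\chi$, the density $n_\chi=d\nu_\chi/dE$ satisfies*

$$\int_J|n_\chi-K_\eta*\nu_\chi|\,dE\le C\eta^\beta . \tag{3}$$

*The interval $J$ and the constants $C,\beta>0$ are independent of $\chi$ and of the relative position. They remain valid when $|W|$ is reduced.*

The first inequality in (2) makes $V$ a small perturbation at complex wave vectors. The second ensures that the resulting decay in reciprocal space survives the return to real wave vectors. Gaps inside $J$ are not excluded.

**Weak coupling.** *For every incommensurate pair of layers and every compact energy interval, there is $W_0>0$ such that the spectrum in that interval is purely absolutely continuous for $|W|\le W_0$. The interval must avoid $\pm\gamma_0$ if one layer is a zig-zag tube $(n,0)$ with $n$ even. Otherwise the statement covers the whole spectrum.*

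To see this, note that $|f_j|^2$ equals 3 plus twice the sum of three cosines. Their frequencies in $k$ are the axial components of three shortest lattice vectors adding up to zero. Unless the tube is zig-zag, exactly one frequency has the largest modulus, so no band is flat. A zig-zag band is flat only if $\cos(\pi l/n)=0$, and it then lies at $\pm\gamma_0$.

At any other $E_0$, the determinants have finitely many zeros per period. For small $\kappa$ only the real zeros lie in the closed strip. Thus $Z$ is independent of $\kappa$, and the second inequality holds once $\kappa$ is small enough. The first then holds for small $W$, because $S_j\propto|W|$. Finitely many intervals $J$ cover the compact interval. The exception is necessary, since a flat band carries localized eigenstates already at $W=0$.

**Ballistic spreading.** *If a local state has nonzero weight in $J$, its mean square displacement averaged over a time $\tau$ lies between $c\tau^2$ and $C\tau^2$ for large $\tau$.*

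The upper bound holds because $[H,z]$ is bounded. The lower bound is the standard argument of Guarneri and Last [15]. Normalize $\chi$, and let $\chi'\ne0$ be its projection on a subset of $J$ where $n_\chi\le M$. With $\hbar=1$, Plancherel's theorem gives $\int|\langle i|e^{-iH\tau}|\chi'\rangle|^2d\tau\le2\pi M$ on every atom. The time-averaged weight of $\chi'$ in $|z-z_0|\le v\tau$ is therefore at most $CMv$. Since $\|\chi-\chi'\|<1$, a fixed fraction of the packet lies outside that region when $v$ is small.

## IV. A semiconductor-metal nanotube

We now check (2) for (8,0)@(10,10), with the parameters $W=0.36$ eV, $\delta=0.334$ nm and $L=0.045$ nm of Ref. [1]. The radii are 0.3132 and 0.6781 nm, and the spacing is $d_0=0.3649$ nm.

We use the Gaussian form of the hopping law, obtained by expanding $d$ to second order in the lateral distance and dropping $\cos\theta$:

$$t=We^{-(d_0-\delta)/L}\sum_{n}\exp\left[-\frac{R_1R_2(\theta+2\pi n)^2+z^2}{2b^2}\right],\qquad b^2=d_0L .$$

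Then $\tilde t=t_0\exp(-b^2l^2/2R_1R_2-b^2k^2/2)$, with $t_0=0.3565$ eV.

In the rest of this section the units are eV and nm. Take $|E_0|\le0.2$, $\kappa=0.2$ and $h=0.014$. For $k=x\pm i\kappa$,

$$2|\tilde t|e^{h|x|}\le0.714\,e^{-0.0386\,l^2}y(x),\qquad y(x)=e^{-0.0082x^2+0.014|x|}.$$

For real $k$, the two layers have

$$|f_1|=|2\cos(\pi l/8)+e^{i\sqrt3ka/2}|,\qquad|f_2|=|e^{i\pi l/10}+2\cos(ka/2)|.$$

Moving $k$ off the real axis within the strip changes $\epsilon_j$ by at most $\gamma_0\sum_{\rm bonds}(e^{\kappa|\Delta z|}-1)<0.16$. Hence $\rho_j\le1/\Delta_j(l)$ throughout the strip, where

$$\Delta_1=\gamma_0\big|2|\cos(\pi l/8)|-1\big|-0.36,\qquad\Delta_2=\gamma_0|\sin(\pi l/10)|-0.36 .$$

The second formula does not apply when 10 divides $l$. In that case $\epsilon_2$ is a normal matrix with eigenvalues $\pm\gamma_0[(-1)^{l/10}+2\cos(ka/2)]$. For real $u$ and $k=x\pm i\kappa$,

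$$|2\cos(ka/2)-u|^2=[2\cos(xa/2)-u\cosh(\kappa a/2)]^2+(4-u^2)\sinh^2(\kappa a/2).$$

Taking $|u|\le1+0.2/\gamma_0$ shows that $\Delta_2=0.114$ can be used on the two lines.

These metallic bands supply the only zeros in the strip, so $Z=4$. Since $T_1T_2=\sqrt3a^2$, we get $\kappa ZT_1T_2/2\pi<0.0134<h$. This is the second inequality.

For the first inequality we have $A\le a_l\,y(x)$, where

$$a_l=0.714\,e^{-0.0386\,l^2}\big/\sqrt{\Delta_1\Delta_2}$$

is listed in Table I. In a sum over $\mathcal R_1$ or $\mathcal R_2$, the index $l$ runs over a class modulo 8 or 10, respectively. At fixed $l$, the variable $x$ runs over a progression of step $2g_j\ge29.49$. The sum of $y$ over such a progression is below 1.02. This follows by treating separately the cases where the smallest $|x|$ is below 5, between 5 and 10, or above 10.

The term $l=0$ needs a finer bound. For $|x|\le\pi/a=12.77$ we have $|f_2(0,x)|\ge1$, so $\Delta_2$ can be replaced by 2.39 and $A\le0.30\,y$. Elsewhere $A\le1.37\,y$. If the progression has a point with $|x|\le\pi/a$, the others have $|x|\ge16.72$ and the sum is below 0.66. If it has none, the sum is below $1.37\,[y(12.77)+y(14.74)+0.001]<0.72$. We may therefore use $a_0=0.72$ in the lattice sums.

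*Table I. Lower bounds $\Delta_j$ (eV) and upper bounds $a_l=a_{-l}$ for (8,0)@(10,10). The entry $a_0$ is the refined value. All terms with $|l|\ge12$ add up to less than 0.025.*

| $l$ | $\Delta_1$ | $\Delta_2$ | $a_l$ | $l$ | $\Delta_1$ | $\Delta_2$ | $a_l$ |
|---|---|---|---|---|---|---|---|
| 0 | 2.390 | 0.114 | 0.720 | 6 | 0.779 | 2.255 | 0.135 |
| 1 | 1.971 | 0.489 | 0.700 | 7 | 1.971 | 1.864 | 0.057 |
| 2 | 0.779 | 1.256 | 0.619 | 8 | 2.390 | 1.256 | 0.035 |
| 3 | 0.285 | 1.864 | 0.693 | 9 | 1.971 | 0.489 | 0.032 |
| 4 | 2.390 | 2.255 | 0.166 | 10 | 0.779 | 0.114 | 0.051 |
| 5 | 0.285 | 2.390 | 0.330 | 11 | 0.285 | 0.489 | 0.018 |

The largest class sums give

$$S_1\le1.02\,(a_3+a_5+a_{11}+0.025)<1.09,\qquad S_2\le1.02\,(a_0+2a_{10}+0.025)<0.87 .$$

Thus $S_1S_2<0.95$. *For all $|W|\le0.36$ eV, the spectrum in $[-0.2,0.2]$ eV is purely absolutely continuous.*

This interval lies inside the gap of the (8,0) layer, and it does contain states. Indeed, $H_2$ annihilates the Bloch wave at $q=(0,4\pi/3a)$ on one sublattice of the outer layer. Cutting this wave off to a long segment shows that $H$ has spectrum within $\sqrt2\sum_{G\in\mathcal R_2}|\tilde t(q+G)|<0.06$ eV of zero.

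## V. STM images and spectra

In the tight-binding theory used in Ref. [1], the STM current is proportional to $\int n_t\,d\nu_\chi$ over the bias window. Here $n_t$ is the bounded density of states of the tip, and $\chi$ is the local vector of tip hoppings to the outer layer.

Let $G$ and $G_0$ be the Green's functions with and without $V$. As noted in Ref. [1], the first-order term vanishes within one layer, so

$$\langle\chi|G-G_0|\chi\rangle=\langle\chi|G_0VGVG_0|\chi\rangle .$$

The broadened densities therefore differ by at most $CW^2/\eta^3$. This bound diverges as $\eta\to0$, but Eq. (3) allows the broadening to be removed. Apply (3) at coupling $W$ and at coupling zero, and choose $\eta=|W|^{2/(3+\beta)}$. This gives

$$\int_J|n_\chi-n_\chi^0|\,dE\le C|W|^{2\beta/(3+\beta)}, \tag{4}$$

where $n^0_\chi$ refers to the isolated outer layer.

Equation (4) is uniform in the tip position and bounds the change of current for every bias window in $J$. At weak coupling it applies to every incommensurate pair. Because the absolute value is inside the integral, it also limits the total weight that fine structure in the tunneling spectrum can carry.

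## VI. Conclusion

Under condition (2), an incommensurate two-wall nanotube has neither point nor singular continuous spectrum. The absence of localization suggested by Ref. [1] thus holds for all incommensurate chiralities at weak coupling, away from the zig-zag flat bands. Sub-ballistic spreading can only be a transient wherever the condition is met.

The threshold $W_0$ depends on the chiralities. At full coupling we have verified the condition only for the tube, hopping law and energy window of section IV. The result therefore does not decide the high-energy behavior reported in Ref. [5], nor the moiré flat bands of Ref. [6]. Tubes with three mutually incommensurate layers are not covered.

## Appendix A: Green's function in reciprocal space

The reciprocal-space representation is that of Ref. [16]. The use of complex phases, zeros of determinants and averages over shifts follows Refs. [8,17,18]; see also Ref. [11]. For two coupled lattices, the determinant of a finite box is not periodic in $k$. Its zeros will be counted with a slowly varying weight.

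### 1. The dual chain

Put the origin at $z_0$. Write the atomic coordinates as $z_{n\alpha}=nT_j+z_\alpha$, with $0\le z_\alpha<T_j$, and define

$$\hat\psi_j(k)_\alpha=\sqrt{T_j}\sum_ne^{-ikz_{n\alpha}}\psi_{n\alpha}.$$

Then $\hat\psi_j(k+g_j)=U_j\hat\psi_j(k)$, with $U_j=\mathrm{diag}(e^{-ig_jz_\alpha})$. Poisson summation gives

$$(\widehat{V\psi})_1(k)=\sum_sU_1^{-s}B(k+sg_1)\hat\psi_2(k+sg_1),\qquad B_{\alpha\alpha'}(k)=\int\frac{t(\theta_\alpha-\theta_{\alpha'},z)\,e^{-ikz}}{\sqrt{T_1T_2}}\,dz .$$

Attach $\hat\psi_1(k+rg_2)$ to a site $(1,r)$ at position $p=rg_2$. Attach $\hat\psi_2(k+sg_1)$ to a site $(2,s)$ at $p=-sg_1$. On these sites $H$ acts as a matrix $\mathcal H(k)$. Its diagonal blocks are $H_1(k+rg_2)$ and $H_2(k+sg_1)$, and its couplings are

$$\mathcal H_{(1,r),(2,s)}=U_1^{-s}B(k+rg_2+sg_1)U_2^{r}. \tag{A1}$$

This matrix is Hermitian for real $k$ and analytic for $|\mathrm{Im}\,k|\le\kappa$. For bounded $k$, its element between sites $\mathsf x$ and $\mathsf y$ is at most $Ce^{-h_0|p_{\mathsf x}-p_{\mathsf y}|}$. By (A1), adding $r_0g_2+s_0g_1$ to $k$ amounts to shifting $r$ by $r_0$ and $s$ by $s_0$, up to a unitary transformation on each site.

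For a set $\Lambda$ of sites, write $\mathcal G_\Lambda=(\mathcal H_\Lambda(k)-E)^{-1}$. The subscript is omitted for the whole chain. Let $\Lambda_N=\{|p|\le N\}$.

**Lemma.** *Under condition (2), there is a complex disc centered at $E_0$ with the following property. For $E$ in the disc and all large $N$, a set of measure at most $Ce^{-cN}$ can be removed from $0\le k\le\max g_j$ so that, for each remaining $k$ and each unit vector $e$ on site $(1,0)$ or $(2,0)$, some vector $w$ supported in $\Lambda_{2N}$ satisfies*

$$\|w\|_1\le Ce^{hN},\qquad\|(\mathcal H(k)-E)w-e\|_1\le Ce^{-cN}. \tag{A2}$$

To prove it, choose the disc so small that $Z$ is constant and $S_1S_2$ stays uniformly below 1. Put $h_1=2\pi\kappa Z/g_1g_2$. The second inequality in (2) says that $h_1<h$.

### 2. Bound on the edges of the strip

Within one period, the atoms of a sublattice lie at $M_j$ equally spaced angles [14]. A discrete Fourier transform over these angles splits each site into the blocks $\epsilon_j(q)$. By Poisson summation in $\theta$, a block of layer $j$ at $q$ has one coupling for each $q'\in q+\mathcal R_j$. It leads to the block of the other layer at $q'$, through a $2\times2$ matrix of norm at most $2|\tilde t(\pm q')|$.

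Let $|\mathrm{Im}\,k|=\kappa$. Multiply $\mathcal H_\Lambda-E$ on both sides by $\sqrt{\rho_j}$, block by block. The diagonal part then has an inverse of norm 1. Next conjugate by the weight $e^{\pm h(p+\mathrm{Re}\,k)}$ on layer 1 and $e^{\pm hp}$ on layer 2. Since $\rho_j(-q)=\rho_j(q)$, each coupling is now at most $A(\pm q')$.

By the Schur test, the off-diagonal part has norm at most $\sqrt{S_1S_2}<1$. The Neumann series gives, for every $\Lambda$,

$$\|\mathcal G_\Lambda(\mathsf x,\mathsf y)\|\le C\exp\big(h|\mathrm{Re}\,k|-h|p_{\mathsf x}-p_{\mathsf y}|\big),\qquad|\mathrm{Im}\,k|=\kappa. \tag{A3}$$

### 3. Return to the real axis

Fix $\Lambda=\Lambda_N$. Let $\xi$ run over the zeros of $D(k)=\det(\mathcal H_\Lambda(k)-E)$ in the strip, with multiplicity. Let $D_0$ be the same determinant without coupling.

The zeros of $D_0$ form finitely many arithmetic progressions. We can thus exhaust the strip by rectangles whose vertical sides stay a fixed distance from them. The couplings within $\Lambda$ tend to zero as $|\mathrm{Re}\,k|\to\infty$. On remote vertical sides, therefore, $\mathcal G_\Lambda$ is bounded and $D/D_0\to1$.

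At a real point $x$, the Dirichlet Green function of the strip with pole $\xi$ is at most $\Gamma(x-\mathrm{Re}\,\xi)$, where

$$\Gamma(x)=\log\coth\frac{\pi|x|}{4\kappa},\qquad\int\Gamma\,dx=\pi\kappa .$$

This follows from the conformal map $k\mapsto e^{\pi k/2\kappa}$.

Subtract these Green functions from the log-modulus of an element of $\mathcal G_\Lambda$. The result is subharmonic, because $D\mathcal G_\Lambda$ is analytic. Also, $|\mathrm{Re}\,k|$ is bounded by the harmonic function $\mathrm{Re}\sqrt{k^2+4\kappa^2}$. The maximum principle and (A3) give, at real wave vector $x$,

$$\|\mathcal G_\Lambda(\mathsf x,\mathsf y)\|\le C\exp\big(h|x|+Y(x)-h|p_{\mathsf x}-p_{\mathsf y}|\big),\qquad Y(x)=\sum_\xi\Gamma(x-\mathrm{Re}\,\xi). \tag{A4}$$

### 4. Counting the zeros

Let $F(k)=1/\cosh(k/P)$, with $P$ large and $N\ge P^3$. Constants that depend on $P$ will be written $C_P$.

On the boundary of a large rectangle, the Neumann series defines a single-valued $\log(D/D_0)$ of modulus at most $CN$. The argument principle and an integration by parts give

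$$\sum_{D=0}F-\sum_{D_0=0}F=-\frac1{2\pi i}\oint F'\log\frac D{D_0}\,dk=O(N).$$

The bound is uniform in $P$, because $\oint|F'|\,|dk|\le C$.

There are at most $2N/g_2+1$ sites of layer 1. Each gives $Z_1$ progressions of zeros of $D_0$, with step $g_1$. On each progression, $\sum F(\mathrm{Re}\,k)\le\pi P/g_1+1$. Layer 2 is treated in the same way. Since $\mathrm{Re}\,F(k)=F(\mathrm{Re}\,k)[1+O(1/P)]$ in the strip,

$$\sum_\xi F(\mathrm{Re}\,\xi)\le\frac{NP}\kappa\left(h_1+\frac CP\right). \tag{A5}$$

### 5. Choice of the box

Choose a continued-fraction denominator $Q$ of $g_2/g_1$ with $cN/P\le Q\le N/P$. Put $\sigma=g_1/Q$. The points

$$x_{rs}=k+rg_2+sg_1,\qquad0\le r<Q,\quad s\in\mathbb Z,$$

are obtained from the grid $k+\sigma\mathbb Z$ by moving each grid point by less than $\sigma$. Keep only those with $|x_{rs}|\le P^2$.

Remove the values of $k$ for which a retained point lies within $e^{-Q/P}$ of some $\mathrm{Re}\,\xi$. By (A5), at most $C_PN$ zeros are concerned. The removed set has measure at most $C_PN^2e^{-Q/P}$, which is exponentially small in $N$.

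For large $P$, the function $\Gamma_P(x)=\Gamma(x)e^{|x|/P}$ decreases with $|x|$. Its integral is $\pi\kappa[1+O(1/P)]$. Treat separately the four grid points closest to $\mathrm{Re}\,\xi$, and compare the other terms with the integral. This yields

$$\sum_{rs}\Gamma_P(x_{rs}-\mathrm{Re}\,\xi)\le\frac1\sigma\int\Gamma_P\,dx+4\Gamma_P(e^{-Q/P})\le\frac{\pi\kappa}\sigma\left(1+\frac CP\right).$$

Using $F(x)\le F(x')e^{|x-x'|/P}$ and (A5), we obtain

$$\sum_{rs}F(x_{rs})Y(x_{rs})\le\frac{\pi PN}\sigma\left(h_1+\frac CP\right).$$

On the other hand, $\sum_{rs}F(x_{rs})\ge(\pi P/\sigma)(1-C/P)$. Some retained point therefore has $Y(x_{rs})\le(h_1+C/P)N$.

The box $\Lambda_N$ at that wave vector is equivalent to a shifted box $\Lambda'$ at $k$. Each layer is shifted by at most $CN/P$, and the two shifts differ by at most $C_P$. Hence $\Lambda_{(1-C/P)N}\subset\Lambda'\subset\Lambda_{2N}$.

Set $w=\mathcal G_{\Lambda'}e$, extended by zero. By (A4),

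$$\|w(\mathsf x)\|\le C_P\exp\big[(h_1+C/P)N-h|p_{\mathsf x}|\big].$$

The residual in (A2) vanishes on $\Lambda'$. Outside $\Lambda'$ it obeys the same bound as $w$, because $h<h_0$. Its $\ell^1$ norm is thus at most $C_P\exp[-(h-h_1-C/P)N]$. Fixing $P$ large enough proves the lemma.

## Appendix B: Absolute continuity

We show that $K_\eta*\nu_\chi$ converges in $L^1$. The argument adapts Dolzhenko's principle that fast approximation by functions with few oscillations implies absolute continuity [19]. Hölder continuity has been used to control nearly flat eigenvalue branches in Ref. [20].

### 1. Reduction to a finite matrix

For real $k$ and $\eta=|\mathrm{Im}\,E|\le1$, the Combes–Thomas estimate [21] gives

$$\|\mathcal G_\Lambda(\mathsf x,\mathsf y)\|\le(2/\eta)\,e^{-c\eta|p_{\mathsf x}-p_{\mathsf y}|}.$$

Thus $\mathcal G_\Lambda$ has norm at most $C/\eta^2$ on $\ell^1$ and on $\ell^\infty$.

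Take $\chi$ on layer 1; layer 2 is treated identically. Let $v(k)$ have entries $\hat\chi(k+rg_2)$ on the sites $(1,r)$ and zero elsewhere. Let $e(k)$ be its restriction to $(1,0)$.

The vector $(H-E)^{-1}\chi$ decays exponentially. Its Fourier components form a bounded solution of $(\mathcal H-E)\Psi=v$, which must be $\mathcal Gv$. Parseval's formula and complex conjugation give

$$\langle\chi|(H-E)^{-1}|\chi\rangle=\frac1{2\pi}\int_0^{g_1}v^\dagger\mathcal Ge\,dk. \tag{B1}$$

No average over the relative position of the layers has been taken.

Fix a small $\eta$. Let $N=C_1\log(1/\eta)$, with $C_1$ large, and let $\Lambda=\Lambda_{2N}$. For $E$ in the disc with $|\mathrm{Im}\,E|\ge\eta$, Eq. (A2) shows that both $\mathcal Ge$ and $\mathcal G_\Lambda e$ are within $C\eta^{-2}e^{-cN}$ of the same vector $w$. Adding the contribution of the removed values of $k$, we get

$$\int\|\mathcal Ge-\mathcal G_\Lambda e\|_1\,dk\le C\eta^{-2}e^{-cN}. \tag{B2}$$

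For small $\eta'=|\mathrm{Im}\,E|\ge\eta$, apply the lemma at the scale $N'=\log(1/\eta')/(h+c)\le N$. Using $\|\mathcal G_\Lambda\|\le1/\eta'$ on $\ell^2$, we find

$$\int\|\mathcal G_\Lambda e\|_2\,dk\le C\left(e^{hN'}+\frac{e^{-cN'}}{\eta'}\right)\le C\eta'^{\,\alpha-1},\qquad\alpha=\frac c{h+c}. \tag{B3}$$

The entries of $\mathcal H_\Lambda$, $e$ and $v|_\Lambda$ are analytic and uniformly bounded near $[0,g_1]$. Replace them by Chebyshev approximations of degree $O(N)$ and accuracy $e^{-N}$, keeping the same symbols. Hermiticity and (B3) are preserved. Define the signed measure

$$\nu'(I)=\frac1{2\pi}\,\mathrm{Re}\int_0^{g_1}v^\dagger\,1_I(\mathcal H_\Lambda)\,e\,dk .$$

Let $J$ and $J'$ be the intervals centered at $E_0$ whose half-widths are one third and two thirds of the radius of the disc. For $C_1$ large, (B1) and (B2) imply

$$|K_{\eta'}*(\nu_\chi-\nu')|\le\eta\quad\text{on }J,\qquad\eta'=\eta,\;2\eta. \tag{B4}$$

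### 2. Decomposition into monotone pieces

By Rellich's theorem [22], $\mathcal H_\Lambda(k)$ has $O(N)$ distinct analytic eigenvalue branches $E_i(k)$, with analytic projectors $\Pi_i(k)$. The measure $2\pi\nu'$ is the sum of the images of $u_i\,dk$ under $E_i$, where $u_i=\mathrm{Re}\,v^\dagger\Pi_ie$.

A constant branch contributes a point mass. Cut every other branch at the isolated zeros of $E_i'$, $u_i$ and $(u_i/E_i')'$. Each resulting arc contributes a density $u_i/|E_i'|$ that is monotone and of one sign on an interval, and zero elsewhere.

To count the cuts, note that the branch lies on an irreducible factor $\Phi(k,E)$ of the characteristic polynomial, of degree $O(N^2)$. The function $\sum_iu_i/(E-E_i)$ is the average of $v^\dagger(E-\mathcal H_\Lambda)^{-1}e$ and $e^\dagger(E-\mathcal H_\Lambda)^{-1}v$. It is therefore rational in $(k,E)$, of degree $O(N^2)$.

Its poles in $E$ are simple. If $u_i\not\equiv0$, it has the reduced form $\Phi_1/(\Phi\Phi_2)$, where $\Phi$ does not divide $\Phi_2$. On the branch,

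$$E_i'=-\frac{\partial_k\Phi}{\partial_E\Phi},\qquad u_i=\frac{\Phi_1}{\Phi_2\,\partial_E\Phi}.$$

All three functions used for cutting are thus rational of degree $O(N^2)$ on the curve $\Phi=0$. By Bézout's theorem, each vanishes identically or has $O(N^4)$ zeros. Altogether $\nu'$ consists of $O(N^5)$ pieces.

By the Cauchy–Schwarz inequality, the total absolute mass of the pieces in an interval $I$ is at most $\int\|v\|_2\,\|1_I(\mathcal H_\Lambda)e\|_2\,dk$. Here $\|v\|_2\le C\sqrt N$. If $I$ has center $E'$ and length $\eta'$, then

$$\|1_I(\mathcal H_\Lambda)e\|_2\le2\eta'\|\mathcal G_\Lambda(E'+i\eta')e\|_2 .$$

By (B3), the mass in any $I\subset J'$ is at most $C\sqrt N\max(|I|,\eta)^\alpha$. The mass on the whole line is at most $C\sqrt N$.

### 3. Convergence

Let $\mu$ be one piece, restricted to $J'$. Translating it by $x$ changes it, in total variation, by at most twice its largest absolute mass in an interval of length $|x|$. This is clear for a point mass. For a monotone density it follows because the integral of the difference telescopes. Therefore

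$$\|\mu-K_\eta*\mu\|\le C\sqrt N\int K_\eta(x)\max(|x|,\eta)^\alpha\,dx\le C\sqrt N\,\eta^\alpha .$$

Since $K_{2\eta}=K_\eta*K_\eta$, the same bound holds for $\|(K_\eta-K_{2\eta})*\mu\|_1$. The part of $\nu'$ outside $J'$ contributes only $O(\sqrt N\eta)$ on $J$. Summing over the pieces and using (B4), we obtain

$$\int_J|(K_\eta-K_{2\eta})*\nu_\chi|\,dE\le CN^6\eta^\alpha\le C\eta^{\alpha/2}.$$

Now sum this inequality over $\eta/2,\eta/4,\dots$ The broadened densities form a Cauchy sequence in $L^1(J)$. They also converge weakly to $\nu_\chi$. Hence $\nu_\chi$ has a density on $J$, and (3) holds with $\beta=\alpha/2$.

Every atomic orbital is a local vector, so the spectrum in $J$ is purely absolutely continuous. All the constants came from the uncoupled layers, the length $\lambda$, the bound (1) and the margins in (2). They are therefore uniform as stated, which completes the proof of the theorem.
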